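# The Query Complexity of Approximating Lempel-Ziv Compressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many symbols of a string of length $n$ must be read to approximate the size of its Lempel-Ziv (LZ77) parse within a factor $A$. We give an algorithm that makes $O(n/A^2)$ queries, for every $A$ and every alphabet, with no additive error. This is optimal up to a constant factor: for binary strings when $A\le n^{1/2-\Omega(1)}$, and for polynomial-size alphabets up to $A=\Theta(\sqrt n)$. The previous algorithm, of Raskhodnikova, Ron, Rubinfeld and Smith, makes $\tilde O(n/(A^3\epsilon))$ queries and has a further additive error of $\epsilon n$.

Our query-optimal algorithm is not time-efficient, but a simpler one achieves the same approximation in time $\tilde O(n/A^2)$. We also show that allowing additive error saves at most a polylogarithmic factor, until that error is within a constant factor of making the problem trivial.

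## 1 Introduction

How much of a long string must one read to know how well it compresses? Raskhodnikova, Ron, Rubinfeld and Smith [16] posed this question for fixed compression schemes. Their main result concerns the number $z(w)$ of phrases in the LZ77 parse [21] of a string $w$. They related $z(w)$ to the numbers of distinct short substrings of $w$, and estimated those numbers by sampling.

The simpler problem of counting distinct *symbols* is well understood. Charikar et al. [3] showed that approximating their number within a factor $A$ takes $\Theta(n/A^2)$ queries. In this work we show that LZ77 has the same query complexity.

**Motivation.** LZ77 is most useful on very repetitive data, where $z(w)$ is far smaller than $n$. An estimate is informative there only if its error is small relative to $z(w)$. For example, the algorithm of [16] gives no sublinear bound for distinguishing $z(w)\le n^{1/3}$ from $z(w)\ge n^{2/3}$. Ours uses $O(n^{2/3})$ queries.

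**Multiplicative and Additive Approximations.** Following [16], we call $\hat z$ an *$(A,\epsilon)$-estimate* of $z$ if $z/A-\epsilon n\le \hat z\le Az+\epsilon n$. An *$A$-estimate* is an $(A,0)$-estimate. Algorithms are randomized, may be adaptive, and must succeed with probability at least $2/3$ on every input. The problem is trivial when $A\epsilon\ge 1$ or $A\ge\sqrt n$.

### 1.1 Algorithmic Results

The algorithm of [16] computes an $(A,\epsilon)$-estimate with $\tilde O(n/(A^3\epsilon))$ queries, and we know of no later improvement. We compute an $A$-estimate with $O(n/A^2)$ queries, or alternatively in time $\tilde O(n/A^2)$ (Theorem 13). The time bound comes from a small change to the sampling in [16]: reading $2\ell$ consecutive symbols reveals $\ell$ substrings of length $\ell$.

Most of the work goes into removing the logarithmic factors. The statistic used in [16], now called substring complexity, can differ from $z(w)$ by a logarithmic factor [11]. Compressing a sample is also problematic, since Shibata and Fujie [18] showed that deleting a prefix can increase $z$ by a factor $\Omega(\log n)$.

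We therefore use two other methods to distinguish $z(w)\le k$ from $z(w)\ge K$.

* When $k$ exceeds a fixed polynomial in $n/K$, we replace $z(w)$ by a statistic that can be extrapolated from a sample, as one extrapolates the number of unseen species [15].
* For smaller $k$, we find $O(k)$ blocks of $w$ that deserve inspection, and then try to learn them with a halving algorithm [2, 14].

### 1.2 Lower Bound Results

A standard hiding argument gives the matching bound $\Omega(n/A^2)$ for $A$-estimates. With additive error, [16] proved a lower bound of $n^{1-o(1)}$ for $A=n^{o(1)}$, and left a polynomial gap for polynomial $A$.

We close this gap. About $n/A^2$ queries, up to a factor polylogarithmic in $n$, remain necessary until $\epsilon$ is within a constant factor of making the problem trivial (Theorem 14). The reduction in [16] uses one hard instance of support size estimation. Ours uses one on every level of a random grammar.

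### 1.3 Further Research

We do not know whether $O(n/A^2)$ queries suffice for a polynomial-time algorithm. Logarithmic factors remain undetermined in two cases: when $\epsilon>0$, and when the alphabet has size $n^{o(1)}$ and $A=n^{1/2-o(1)}$.

### 1.4 Organization

Section 2 fixes notation, and Section 3 proves four structural lemmas. Section 4 presents the algorithms and Section 5 the lower bounds.

## 2 Preliminaries

Logarithms are to base 2. The input is $w\in\Sigma^n$, and $w[I]$ denotes the content of an interval $I\subseteq[n]$. We write $d_\ell(w)$ for the number of distinct substrings of length $\ell$. An interval is *old* if its content also has an occurrence that starts earlier, possibly overlapping it. Otherwise it is *new*.

LZ77 partitions $[n]$ into *phrases* from left to right. The next phrase is the longest old interval starting at the current position, or a singleton if there is none. We call the first position of each phrase a *mark*. We use the following standard facts.

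**(F1)** An interval containing a new interval is new. Every substring has exactly one new occurrence, its leftmost one.

**(F2)** Every new interval contains a mark (cf. [10]). Hence there are at most $z(w)$ disjoint new intervals, and $d_\ell(w)\le \ell z(w)$ [16].

**(F3)** If $[n]$ can be partitioned into $t$ intervals, each old or a singleton, then $z(w)\le t$.

**(F4)** At most $(1+\sigma+n^2)^k$ strings over $\sigma$ symbols have length at most $n$ and at most $k$ phrases.

**(F5)** Consider a sequence of intervals in which every two consecutive ones overlap in at least as many positions as the sum of their smallest periods. Then all have the same smallest period, and it is a period of their union. This follows from the theorem of Fine and Wilf [6]: a string of length at least $p+p'$ with periods $p,p'$ has period $\gcd(p,p')$.

For $1\le k<K\le n$, a *$(k,K)$-tester* accepts if $z(w)\le k$ and rejects if $z(w)\ge K$, in each case with probability at least $2/3$. Our goal is a tester with $O(nk/K)$ queries. We may assume that $k$ and $K$ are integers. We may also assume $K\ge 10^4k$, since otherwise we can afford to read all of $w$. Throughout Sections 3 and 4,

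$$b=n/K,\qquad B=\text{the power of two in }[64b,128b),\qquad h=\log B .$$

The goal is thus $O(kB)$ queries.

## 3 Structural Lemmas

The first lemma supplies the evidence that our testers look for.

**Lemma 1.** *If $z(w)\ge K$, there are at least $K/8$ disjoint intervals of length between $6$ and $B$, each the union of three disjoint new intervals. We call them* clusters.

The next two lemmas are known in essence, and we prove the forms we need. Lemma 2 is due to Bathie et al. [1], who obtain better constants for a closely related parse (see also [7]). Lemma 3 uses the kernel construction from compressed indexing [5, 8].

**Lemma 2.** *If $w,w'$ have the same length and differ in $d$ positions, then $z(w')\le 8z(w)+16d$.*

**Lemma 3.** *If $z(w)\le k$, then for every $M\geq 1$ there is a string $\kappa$ over the symbols of $w$, with $|\kappa|\le 2kM$ and $z(\kappa)\le 2k$, that contains all substrings of $w$ of length at most $M$.*

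The last lemma says that the neighborhood of an average position is periodic at all but $O(z(w))$ scales. Let $\Phi(u)$ count the pairs $(\ell,I)$ such that $\ell$ is a power of two, $I$ is an interval of length $10\ell+1$, and $u[I]$ has no period at most $\ell/4$.

**Lemma 4.** $\Phi(w)\le 84\,n\,z(w)$.

**Proof of Lemma 1.** Two consecutive phrases form a new interval. Group the phrases in sixes. At most $n/B\le K/64$ groups are longer than $B$, and $\lfloor K/6\rfloor-K/64\ge K/8$. ∎

**Proof of Lemma 2.** Refine the parse of $w$ so that every changed position is a singleton. This gives at most $z(w)+2d$ pieces. Each non-singleton piece is unchanged, and is a copy of the text some $p$ positions to its left. Split it into a *head*, consisting of its first $p$ positions or all of it if it is shorter, and a *tail*, consisting of the rest. A nonempty tail is old in $w'$. A head has a source in $w$ lying entirely to its left.

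Process the resulting pieces, at most $2z(w)+4d$ of them, from left to right. We emit intervals that are singletons or old in $w'$. We also maintain a partition $\mathcal F$ of the processed prefix such that, for each non-singleton $J\in\mathcal F$, the string $w[J]$ occurs in the processed prefix of $w'$.

A singleton or a tail is emitted and added to $\mathcal F$. For a head $P$, suppose that its source $S$ meets $t$ members of $\mathcal F$. They induce a partition of $P$ into $t$ intervals, which we emit. Now $w[S]=w'[P]$ occurs in $w'$, so we replace these $t$ members by $S$ and at most two leftovers. Then we add $P$.

The number of emitted intervals plus $|\mathcal F|$ grows by at most 4 per piece. Apply (F3). ∎

**Proof of Lemma 3.** From each phrase longer than $2M$, delete all but the first $M$ and the last $M$ symbols. Call the result $\kappa$. A new interval of length at most $M$ contains a mark, so it survives intact. Hence every substring of length at most $M$ occurs in $\kappa$.

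The remains of each phrase form at most two intervals of $w$ of length at most $M$. Each is a singleton or is old in $w$. In the latter case its leftmost occurrence survives, so it is old in $\kappa$. Apply (F3). ∎

**Proof of Lemma 4.** We show by induction on $i$ that $\Phi(u)\le 84i|u|$ for every substring $u$ of the prefix formed by the first $i$ phrases.

Cut $w$ at the start of phrase $i$. If this phrase is copied from $p$ positions to its left, also cut it after every $p$ symbols. Each resulting part of $u$ is a single symbol or a substring of the first $i-1$ phrases. So the intervals inside parts contribute at most $84(i-1)|u|$.

A cut is crossed by at most $10\ell$ intervals of length $10\ell+1$. Summing over powers of two $\ell\le|u|/10$, it contributes at most $2|u|$. We use this bound for the cut at the start of the phrase and for the first other cut in $u$.

At most $|u|/p$ cuts remain. The intervals not yet considered lie inside the phrase, which has period $p$, so they count only if $\ell<4p$. Each remaining cut therefore contributes at most $80p$. In total the cuts contribute at most $84|u|$. ∎

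## 4 Algorithms for LZ77

### 4.1 From Testing to Estimation

**Lemma 5.** *Let $g$ be nondecreasing. Suppose that for all $k,K$ there is a $(k,K)$-tester of cost $O(x\,g(x))$, where $x=nk/K$. Then $z(w)$ can be $A$-estimated at cost $O(q\,g(2q))$, where $q=\lceil n/A^2\rceil$.*

**Proof.** If $A\le 2$, read all of $w$. Otherwise let $j_0\geq 0$ be least with $2^{j_0}A^2\ge n$, and set $\lambda=1$. For $j=j_0,\dots,1$, we have $\lambda\le z(w)\le 2^jA^2\lambda$ before round $j$.

In round $j$, run the tester with $k=2\lambda$ and $K=2^{j-1}A^2\lambda$, amplified to error $2^{-j}/3$. If $K>n$, accept without running it. On acceptance, $z(w)<K$ and we keep $\lambda$. On rejection, $z(w)>2\lambda$ and we double $\lambda$. In both cases the invariant holds for $j-1$.

At the end $\lambda\le z(w)\le A^2\lambda$, so we output $A\lambda$. Round $j$ costs $O(j2^{-j}q\,g(2q))$. ∎

### 4.2 A Tester with Running Time $\tilde O(nk/K)$

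> **Algorithm I: A fast $(k,K)$-tester**
> 1. If $K\le 200hk$, read $w$ and answer exactly.
> 2. For each power of two $\ell$ with $16\le\ell\le 2B$:
>    * Divide the starting positions $1,\dots,n-\ell+1$ into $\lfloor n/\ell\rfloor$ groups of at most $\ell$ consecutive positions.
>    * Draw $\lceil 1200kbh/\ell\rceil$ groups uniformly and independently. Read all length-$\ell$ substrings starting in them.
>    * Reject if more than $k\ell$ distinct substrings are found.
> 3. Accept.

**Lemma 6.** *Algorithm I is a $(k,K)$-tester with $O(kbh^2)$ queries and running time $\tilde O(kb)$.*

**Proof.** A group costs fewer than $2\ell$ queries, and the distinct substrings can be counted with a suffix tree. This gives the complexity. By (F2), the algorithm always accepts when $z(w)\le k$.

Let $z(w)\ge K>200hk$. For some $\ell$, there are $m\ge K/(8h)\geq 25$ clusters with length in $(\ell/4,\ell/2]$. All but 8 of them avoid the first and last $\ell$ positions, and so lie in at least $\ell/2$ intervals of length $\ell$. These intervals are new, and each contains at most 3 of the $m$ clusters. Thus

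$$d_\ell(w)\ge (m-8)\ell/6\ge K\ell/(100h)>2k\ell .$$

While at most $k\ell$ substrings have been found, at least $d_\ell(w)/2$ are missing. The next group then finds at least $d_\ell(w)\ell/(2n)\ge \ell^2/(200bh)$ of them in expectation, and never more than $\ell$. By optional stopping, the expected number of groups needed to exceed $k\ell$ is at most $2k\ell\cdot 200bh/\ell^2=400kbh/\ell$. Markov's inequality completes the proof. ∎

### 4.3 A Tester with $O(nk/K)$ Queries for Large $k$

In this subsection $k>B^a$, where $a\geq 10$ is a sufficiently large integer constant.

We will need to estimate whether a set is empty after seeing each of its elements with probability $p$. The next lemma is a variant of the smoothed Good–Toulmin estimator of Orlitsky, Suresh and Wu [15]. We need the bias to be summable over set sizes, uniformly in $p$.

**Lemma 7.** *For $p,\eta\in(0,1/2]$ there is a function $f$ on the nonnegative integers such that $|f(x)|\le \eta^{-O(1/p)}2^{-x}$ and, for all $N\geq 0$,*

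$$\big|\mathsf E\,f(\mathrm{Bin}(N,p))-\mathbf 1[N=0]\big|\le \eta/(N+1)^2 .$$

**Proof.** For $\mu\ge1$ let $R(\zeta)=e^{-\mu\zeta}\big((1-e^{-\zeta})/\zeta\big)^4$. This function is entire, with $R(0)=1$ and $|R(\zeta)|\le e^{(\mu+4)|\zeta|}$. Define $\alpha_x$ and $f$ by

$$\frac{1-R(\zeta)}{\zeta}=\sum_{x\ge0}\alpha_x(\zeta-1)^x,\qquad f(x)=\alpha_x\Big(\frac{1-p}{p}\Big)^x .$$

Cauchy's estimate on $|\zeta-1|=2/p$ gives $|f(x)|\le e^{3(\mu+4)/p}2^{-x}$.

We have $\mathsf E f(\mathrm{Bin}(N,p))=(1-p)^Ng_N$, where $g_N=\sum_x\binom Nx\alpha_x$. With $\zeta=1/(1-y)$,

$$\sum_N g_Ny^N=\sum_x\alpha_x\frac{y^x}{(1-y)^{x+1}}=1-R(\zeta).$$

So $\mathbf 1[N=0]-g_N$ is the $N$th Taylor coefficient of $F(y)=R(1/(1-y))$.

If $|y|<1$ then $\operatorname{Re}\zeta>1/2$. On this half-plane, $R$, $R'$ and $R''$ are all $O(\mu^2e^{-\mu/2}|\zeta|^{-4})$. Hence $F$ and $F''=\zeta^4R''+2\zeta^3R'$ are $O(\mu^2e^{-\mu/2})$ on the unit disc. By Cauchy's estimate, the $N$th coefficient of $F$ is $O(\mu^2e^{-\mu/2}/(N+1)^2)$. A suitable $\mu=O(\log(1/\eta))$ proves the lemma. ∎

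**The statistic.** Let $c=10^4$ and $G=K/k\ge c$. Set

$$s=\min\{1,ch/G\},\qquad r=2^{\lceil ch/G\rceil},\qquad p=\frac{\log r}{2h},\qquad J=\Big\lceil \frac h{\log r}\Big\rceil,\qquad L=B^8 .$$

Then $2\le r\le B$, $p\le1/2$, $sp\le c/G$ and $sK\ge k$. For $j\in[J]$, let $\ell_j=2r^j$, which is at most $2B^2$.

Divide $w$ into blocks of length $L$, discarding an incomplete last block. *Keep* each block independently with probability $s$. An interval inside a kept block is *fresh* if its content has no earlier occurrence inside a kept block. New intervals in kept blocks are fresh, and enlarging a fresh interval within its block leaves it fresh.

A *$j$-window* is an interval of length $\ell_j$ inside a kept block. We divide it into $2r$ *cells* of length $r^{j-1}$. We cut a window $I$ by calling the following recursive procedure on $(I,I)$. In a call $(P,Q)$, the interval $P$ is a current piece and $Q\subseteq P$.

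* If $Q$ is a single cell, stop. Otherwise the midpoint of $Q$ divides $Q$ into $Q_1,Q_2$ and $P$ into $P_1,P_2$.
* If $P_1$ and $P_2$ are both fresh, cut there and call $(P_1,Q_1)$ and $(P_2,Q_2)$.
* Otherwise, call $(P,Q_2)$ if $P_1$ is not fresh, and $(P,Q_1)$ if it is.

By induction on the calls, any cell boundary that divides $P$ into two fresh parts is interior to $Q$. Therefore no cell boundary divides a final piece into two fresh parts.

If $I$ is fresh, let $\phi(I)$ be the number of final pieces. These pieces are all fresh. If $I$ is not fresh, let $\phi(I)=0$. Define

$$T=\sum_{j=1}^J\frac1{\ell_j}\sum_{j\text{-windows }I}\phi(I).$$

**Claim 8.** *If $z(w)\le k$, then $T\le sK/2000$. If $z(w)\ge K$, then $T\ge sK/120$ with probability at least $0.99$.*

**Proof.** Let $z(w)\le k$. If $s<1$, then $r=2$, $J=h$ and $\phi\le4$. There are at most $d_{\ell_j}(w)\le k\ell_j$ fresh $j$-windows, so $T\le 4hk=4sK/c$.

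Now suppose $s=1$. If a fresh interval is not new, the leftmost occurrence of its content crosses a block boundary. Fresh intervals have distinct contents, so at most $4B^4n/L$ fresh intervals of length at most $2B^2$ are not new. Put an extra mark in each of them. Then $\phi(I)$ is at most the number of marks in $I$, and each mark lies in at most $\ell_j$ of the $j$-windows. Since $J\le\min\{2G/c,B\}$ and $n\le KB/64$,

$$T\le J(k+4B^4n/L)\le 2K/c+K/(16B^2)\le K/2000 .$$

Let $z(w)\ge K$. A cluster has *type* $j$ if its length is in $(r^{j-1},r^j]$. A final piece of a $j$-window cannot contain three clusters of type $j$, since a cell boundary inside the middle one would divide it into two fresh parts. Each cut splits at most one cluster. So a $j$-window $I$ contains at most $3\phi(I)$ clusters of type $j$.

At least $K/8-4B^2n/L-L\ge K/10$ clusters lie in a complete block and avoid its first and last $2B^2$ positions. Let $Y$ count those whose block is kept. Then $\mathsf EY\ge sK/10\ge k/10$ and $\mathsf{Var}\,Y\le L\,\mathsf EY$. By Chebyshev's inequality, $Y\ge sK/20$ with probability at least $0.99$. Each such cluster of type $j$ lies in at least $\ell_j/2$ of the $j$-windows. Hence $T\ge Y/6$. ∎

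**The estimator.** For an interval $U$ made of cells of a window $I$, let $y_U\in\{0,1\}$ indicate that $U$ is fresh. Then $\phi(I)$ equals $y_I$ plus the number of cuts.

Whether a given cell boundary is cut is decided along one branch of the recursion. This is a decision tree of depth at most $2\log(2r)$ in the variables $y_U$, and it outputs 0 when all variables are 0. A decision tree of depth $D$ with outputs in $\{0,1\}$ is a polynomial whose coefficients have absolute sum at most $3^D$. Summing over the $2r-1$ boundaries gives

$$\phi(I)=\sum_{\mathcal U\neq\emptyset}c_{\mathcal U}\prod_{U\in\mathcal U}y_U,\qquad \sum_{\mathcal U}|c_{\mathcal U}|\le(2r)^5,$$

with coefficients that do not depend on $w$.

Call $\mathcal U$ *live* if no $w[U]$ with $U\in\mathcal U$ occurs earlier in its own block. Products that are not live vanish. A live product equals $\mathbf 1[N_{\mathcal U}=0]$, where $N_{\mathcal U}$ is the number of earlier kept blocks that contain $w[U]$ for at least one $U\in\mathcal U$. Take $f$ from Lemma 7 with $\eta=(2r)^{-6}$. Since $\log(1/\eta)/p\le24h$, we have $|f(x)|\le B^{O(1)}2^{-x}$.

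> **Algorithm II: A $(k,K)$-tester for $k>B^a$**
> 1. Keep each block with probability $s$. Read each kept block independently with probability $p$.
> 2. For each live $\mathcal U$ in a read block, let $X_{\mathcal U}$ be the number of earlier *read* blocks that contain $w[U]$ for at least one $U\in\mathcal U$.
> 3. Let $\displaystyle \hat T=\frac1p\sum_j\frac1{\ell_j}\sum_{I}\ \sum_{\text{live }\mathcal U}c_{\mathcal U}f(X_{\mathcal U})$, where $I$ ranges over the $j$-windows in read blocks.
> 4. Accept if and only if $\hat T\le sK/500$.

**Lemma 9.** *If $k>B^a$, there is a $(k,K)$-tester with $O(nk/K)$ queries.*

**Proof.** Algorithm II makes at most $spn\le cn/G$ queries in expectation. We abort it if it exceeds 100 times this bound. With probability at least $0.99$, at most $100sK$ blocks are kept, because $n/L\le K$. Condition on the set of kept blocks.

*Bias.* The variable $X_{\mathcal U}$ is distributed as $\mathrm{Bin}(N_{\mathcal U},p)$, independently of whether the block of $\mathcal U$ is read. Fix a string $u$ that is the content of some $j$-window. In the $i$th kept block containing $u$, only the first occurrence of $u$ can have live sets, and they all satisfy $N_{\mathcal U}\ge i-1$. So the windows with content $u$ contribute a bias of at most

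$$\ell_j^{-1}(2r)^5\eta\sum_{i\geq 1}i^{-2}\le 1/(2\ell_j).$$

The fresh occurrence of $u$ contributes at least $1/\ell_j$ to $T$. Hence $|\mathsf E\hat T-T|\le T/2$.

*Variance.* The coefficients multiplying $f$ in any one block have absolute sum $B^{O(1)}$. Suppose we change whether one block is read. Its own terms change $\hat T$ by $B^{O(1)}$.

Every other affected term involves some $U$ whose content $u$ is one of the at most $L^2$ substrings of this block. In the $i$th later read block containing $u$, these terms have $X_{\mathcal U}\ge i-1$ both before and after the change. So they change by at most $B^{O(1)}2^{-i}$ in total. Summing over $i$ and $u$, the value of $\hat T$ changes by at most $B^{O(1)}$. The Efron–Stein inequality gives $\mathsf{Var}\,\hat T\le sK\cdot B^{O(1)}$.

This exponent does not depend on $a$, and $sK\ge k>B^a$. So for large $a$, Chebyshev's inequality gives $|\hat T-\mathsf E\hat T|\le sK/1000$ with probability at least $0.99$. By Claim 8 and the bias bound, $\mathsf E\hat T\le 3sK/4000$ when $z(w)\le k$. When $z(w)\ge K$, we have $\mathsf E\hat T\ge sK/240$ with probability at least $0.99$. The total error probability is at most $0.04$. ∎

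### 4.4 A Tester with $O(nk/K)$ Queries for Small $k$

Now let $k\le B^a$. The first tool is the halving algorithm [14], with the idea of Bshouty et al. [2] of using extra queries to make each mistake more informative. A *copy* of a tuple of strings is its image under an injective renaming of symbols.

**Lemma 10.** *Let $\mathcal H$ be a set of $t$-tuples of strings in $[k]^M$ that is closed under permutations of $[k]$, and let $0<\gamma\le1/2$. There is a procedure with query access to strings $u_1,\dots,u_t$ of length $M$ such that:*

1. *If $(u_1,\dots,u_t)$ is a copy of a member of $\mathcal H$, it accepts with probability 1, and its expected number of queries is*
$$O\Big(\frac1\gamma\Big(t+k+\frac{\log|\mathcal H|}{\log(1/\gamma)}\Big)\Big).$$
2. *If some $u_i$ has Hamming distance at least $2\gamma M$ from the $i$th entry of every such copy, it accepts with probability at most $0.1$.*

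**Proof.** Name the symbols $1,2,\dots$ in the order in which they are first seen. A *survivor* is a member of $\mathcal H$ consistent with the named answers so far. Reject if more than $k$ symbols are seen or no survivor remains.

Process $i=1,\dots,t$ in turn. At each step, let $v$ be the positionwise plurality of the $i$th entries of the survivors.

* If at some position the plurality has share at most $1-\sqrt\gamma$, query $u_i$ there.
* Otherwise query $u_i$ at a uniformly random position $x$. This query is a *surprise* if it returns an unseen symbol or a name other than $v_x$. It is *counted* if, before the query, $v$ is within distance $\gamma M$ of the $i$th entry of some survivor.

Move on once $u_i$ has received at least $24(1+s_i)/\gamma$ counted queries, where $s_i$ is its current number of surprises. Accept after finishing $u_t$.

In case 1, extending the names to the unseen symbols always turns the input into a survivor. A query of the first kind leaves at most a $1-\sqrt\gamma$ fraction of the survivors. So there are at most $\ln|\mathcal H|/\sqrt\gamma$ such queries, which is within the bound.

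A surprise with a previously seen symbol leaves at most a $\sqrt\gamma$ fraction. So there are at most $S=k+2\log|\mathcal H|/\log(1/\gamma)$ surprises, and $O((t+S)/\gamma)$ counted queries. At an uncounted random query, $v$ has distance more than $\gamma M$ from the renamed input, so the query is a surprise with probability at least $\gamma$. The expected number of these queries is at most $S/\gamma$.

In case 2, the triangle inequality shows that each counted query to $u_i$ is a surprise with conditional probability at least $\gamma$. To finish $u_i$ with $s$ surprises, the first $\lceil24(1+s)/\gamma\rceil$ counted queries must include at most $s$ surprises. By a Chernoff bound, this has probability at most $e^{-3(1+s)}$. The sum over $s\ge0$ is less than $0.1$. ∎

Set $\gamma=1/(32B)$ and $M=B^{a+7}$. When $n\le M^2$, we will apply Lemma 10 to $w$ itself. For longer strings, we must first choose $O(k)$ blocks of length $M$ to apply it to.

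We choose them by examining neighborhoods of random positions. The size of a neighborhood is set by a nested family of sets, in the spirit of string synchronizing sets [9]. Let $S_1=[n]$. For $\ell=2,4,\dots,B$, put $x$ in $S_\ell$ if both of the following hold:

* $x$ is the leftmost element of $S_{\ell/2}$ in its dyadic interval $(i\ell,(i+1)\ell]$;
* the content of $[x-4\ell,x+4\ell]\cap[n]$ has no period at most $\ell/4$.

Let $\ell(x)$ be the largest $\ell\le B$ with $x\in S_\ell$, and let $W(x)=[x-64\ell(x),x+64\ell(x)]$. Call $x$ *inner* if $[x-128B,x+128B]\subseteq[n]$.

By induction, whether $x\in S_\ell$ depends only on the symbols within distance $4\ell$ of $x$. So we can find $\ell(x)$ and read $W(x)$ with $O(\ell(x))$ queries.

**Claim 11.** *(a) $\sum_x\ell(x)=O(n\,z(w))$. (b) Every cluster consisting of inner positions contains an $x$ for which $W(x)$ is new.*

**Proof.** (a) The sum is at most $\sum_\ell \ell|S_\ell|$. Let $\ell\ge2$ and $x\in S_\ell$, with $[x-6\ell,x+6\ell]\subseteq[n]$. For each of the $\ell$ positions $x'$ in the dyadic interval of $x$, the pair $(\ell,[x'-5\ell,x'+5\ell])$ is counted by $\Phi(w)$. Different elements of $S_\ell$ lie in different dyadic intervals, and at most 14 of them are too close to the ends of $w$. So the sum is at most $n+\Phi(w)+28B$, and Lemma 4 applies.

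(b) We first prove the following for powers of two $\ell\le B$:

$$\text{if } w[y,y+\ell)\text{ has no period at most }\ell/4,\text{ then some }x\in S_\ell\text{ has }|x-y|\le3\ell. \tag{$*$}$$

This is clear for $\ell=1$. For $\ell\ge2$, some subinterval $[y',y'+\ell/2)$ has no period at most $\ell/8$. This is vacuous for $\ell<8$, and otherwise follows from (F5). By induction, some $x'\in S_{\ell/2}$ is within $3\ell/2$ of $y'$. Let $x$ be the leftmost element of $S_{\ell/2}$ in the length-$\ell$ dyadic interval of $x'$. Then $|x-y|\le\ell+3\ell/2+\ell/2=3\ell$. So $[x-4\ell,x+4\ell]$ contains $[y,y+\ell)$, and $x\in S_\ell$.

Now let a cluster $C$ consist of the new intervals $I_1,I_2,I_3$, in this order. Suppose that no $W(x)$ with $x\in C$ is new, and consider any new interval $I\subseteq C$. No such $W(x)$ contains $I$, so $64\ell(x)<|I|$ for all $x\in I$. In particular $|I|>64$. Let $\ell$ be the power of two in $[|I|/64,|I|/32)$. Then $S_\ell\cap I=\emptyset$.

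Define the *core* of $I$ by removing $\lfloor|I|/4\rfloor\ge3\ell$ positions from each end. By $(*)$, every length-$\ell$ interval in the core has a period at most $\ell/4$. By (F5), the core has a period less than $|I|/128$.

Grow $I_1$ into $C$ one position at a time, and then shrink $C$ to $I_3$ one position at a time. All these intervals are new. The cores of two consecutive ones, of lengths $m$ and $m+1$, overlap in at least $m/2-2$ positions. By (F5), the union of all the cores has a period $p<|I_1|/128$. This union is an interval containing the cores of $I_1$ and $I_3$, so it contains $I_2$ and the $p$ positions before it. Thus $I_2$ is old, a contradiction. ∎

> **Algorithm III: A $(k,K)$-tester for $k\le B^a$**
> 1. If $n\le M^2$, run Lemma 10 on $w$ with $t=1$ and $\mathcal H=\{v\in[k]^n: z(v)\le k\}$, and return its answer.
> 2. Divide $w$ into blocks of length $M$. Repeat $B$ times:
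>    * Draw $x\in[n]$ uniformly. If $x$ is not inner, skip this round.
>    * Read $W(x)$. If its content does not occur in any stored string, *store* $w[x-128B,x+128B]$ and *select* the block of $x$, provided that block is complete.
>    * Reject if more than $4k$ strings are stored.
> 3. Accept if no block is selected. Otherwise run Lemma 10 on the $t\le 4k$ selected blocks. Here $\mathcal H$ consists of all $t$-tuples of length-$M$ substrings of a common string $\kappa$ over $[k]$ with $|\kappa|\le2kM$ and $z(\kappa)\le2k$.

**Lemma 12.** *If $k\le B^a$, there is a $(k,K)$-tester with $O(nk/K)$ queries.*

**Proof.** We show that if $z(w)\le k$, Algorithm III accepts with probability 1 after an expected $O(kB)$ queries. If $z(w)\ge K$, we show that it accepts with probability less than $1/3$. The tester runs it and rejects as soon as it exceeds three times this query bound.

*Suppose $z(w)\le k$.* Let $y_i$ be the center of the leftmost occurrence of the $i$th stored string. If $|y_i-y_j|\le64B$ for some $i<j$, then the content of the window $W(x)$ that caused the $j$th string to be stored occurs in the $i$th string. This is impossible. So the centers are more than $64B$ apart. Each is within $128B$ of a mark, so there are at most $4k$ of them, and Step 2 does not reject. By Claim 11(a), its expected cost is $O(kB)$.

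The string $w$ has at most $k$ distinct symbols. Using Lemma 3 for Step 3, the input to Lemma 10 is therefore a copy of a member of $\mathcal H$. In both Steps 1 and 3, (F4) gives $\log|\mathcal H|=O(k\log B)$. So Lemma 10 accepts after an expected $O(kB)$ queries.

*Suppose $z(w)\ge K$.* In Step 1, Lemma 2 shows that $w$ has distance at least $(K-8k)/16\ge2\gamma n$ from every copy, and we are done. So let $n>M^2$.

Call a complete block *heavy* if it contains at least $M/(32b)$ clusters. By (F2), its content $u$ satisfies $z(u)\ge M/(32b)$. An entry $v$ of a member of $\mathcal H$ has at most $2kB^2$ distinct substrings of length $B^2$. Cutting $v$ into pieces of this length and applying (F3) gives

$$z(v)\le M/B^2+2kB^4\le 2M/B^2\le M/(2048b).$$

By Lemma 2, $u$ has distance at least $M/(1024b)\ge2\gamma M$ from every copy of $v$. So Step 3 accepts with probability at most $0.1$ if a heavy block is selected.

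At most $n/M+M+256B\le K/64$ clusters cross a block boundary, lie in an incomplete block, or contain a position that is not inner. At most $K/32$ lie in complete blocks that are not heavy. By Lemma 1 and Claim 11(b), at least $5K/64$ inner positions $x$ in heavy blocks have a new $W(x)$.

The contents of these windows are distinct, by (F1). At any time, the stored strings have at most $4k(256B+1)^2\le B^{a+6}\le K/64$ substrings, where we use $K>M^2/b$. So each round selects a heavy block with conditional probability at least $K/(16n)=1/(16b)$. The probability of reaching Step 3 without one is at most $e^{-B/(16b)}\le e^{-4}$. Finally, $0.1+e^{-4}<1/3$. ∎

### 4.5 Summary of Positive Results

**Theorem 13.** *Let $w\in\Sigma^n$, for any alphabet $\Sigma$. Let $A\ge1$ and $q=\lceil n/A^2\rceil$.*

1. *$z(w)$ can be $A$-estimated with $O(q)$ queries.*
2. *$z(w)$ can be $A$-estimated with $O(q\log^2(2q))$ queries in time $\tilde O(q)$.*

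**Proof.** Apply Lemma 5 to Lemmas 9 and 12 for Item 1, and to Lemma 6 for Item 2. ∎

## 5 Lower Bounds

**Theorem 14.** *Let $\sigma=|\Sigma|\ge2$, and let $n$ be sufficiently large.*

1. *Fix $\rho\in(0,1]$. If $A^2\le\rho n/224$ and $\sigma n/A^2\ge n^\rho$, then $A$-estimating $z(w)$ requires $\Omega(\rho n/A^2)$ queries.*
2. *Let $\lambda=\lceil3\log n/\log\sigma\rceil$. If $A\epsilon\le1/(16\lambda)$ and $z(w)$ can be $(A,\epsilon)$-estimated with $q$ queries, then*
$$q+\log n=\Omega\Big(\frac{n}{A^2\lambda\log^4n}\Big).$$

Every string in $\Sigma^n$ has $O(n/\lambda)$ phrases [13]. So Item 1 needs some restriction for small alphabets. Also, the restriction in Item 2 is best possible up to a constant factor, since beyond that $0$ is a valid estimate.

### 5.1 A Multiplicative Lower Bound

**Proof of Theorem 14, Item 1.** We may assume $\sigma\le n$. Let $g=\lfloor\rho n/(28A^2)\rfloor\ge8$ and $m=\lfloor n/g\rfloor\ge14A^2/\rho$. Starting from $0^n$, in each of $m$ disjoint intervals of length $g$ write one random nonzero symbol at a random position.

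For large $n$ we have $(\sigma-1)g\ge n^{\rho/2}$. So the resulting string $w$ is uniform over at least $n^{7A^2}$ strings. By (F4), $z(w)>2A^2$ with probability at least $1-1/n$.

Since $z(0^n)=2$, a correct algorithm outputs at most $2A$ on $0^n$ with probability at least $2/3$. Suppose it makes at most $g/4$ queries. For every setting of its coins, it then behaves identically on $0^n$ and $w$ with probability at least $3/4$. So it outputs at most $2A$ on $w$ with probability at least $1/2$. Correctness allows at most $1/3+1/n$. ∎

### 5.2 A Lower Bound with Additive Error

We need distributions with small support that look like distributions with almost no atoms. The construction uses moment matching, as in the lower bounds for support size [17, 19, 20].

**Lemma 15.** *Let $q\le n$, $m=2(q+\log n)$ and $0<\theta\le1/14$. There are random probability distributions $P^+,P^-$ on $[0,1]$ such that:*

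1. *the expected support size of $P^+$ is $O(m\log^2n/\theta)$;*
2. *the expected total mass of the atoms of $P^-$ is at most $7\theta$;*
3. *the laws of $q$ samples from $P^+$ and of $q$ samples from $P^-$ have total variation distance $O(n^{-1/3})$.*

We first derive the lower bound from the lemma.

**Proof of Theorem 14, Item 2.** We may assume $q\le n$. Let $H=\lfloor\log(n/\lambda)\rfloor$ and $\theta=1/(700H)$. For each sign we define a random string $w^\pm$.

Draw independent copies $P_1,\dots,P_H$ of $P^\pm$, and label a complete binary tree of depth $H$ from the top. The root has a fixed label. For each distinct label at depth $i-1$, draw two samples from $P_i$. These label the left and right children of every node at depth $i-1$ that has this label.

As in the reduction of [16], assign each distinct leaf label an independent uniform word in $\Sigma^\lambda$. Concatenate the words at the leaves, and pad to length $n$ with a fixed symbol.

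*The string $w^+$ is compressible.* Traverse the tree depth first, from left to right. Do not descend below a node whose label has already appeared at its depth, since its interval is old. Split the word of every other leaf reached into singletons. By (F3), $z(w^+)$ is at most 3, plus 2 for each distinct label at each internal depth, plus $\lambda$ for each distinct leaf label. Hence

$$\mathsf E\,z(w^+)=O\big((H+\lambda)m\log^2n/\theta\big)=O(m\log^4n).$$

So $z(w^+)\le k$ with probability at least $0.99$, for some $k=O(m\log^4n)$.

*The string $w^-$ is not compressible.* Call a node *private* if no sample on its path from the root is an atom of its distribution. By induction, almost surely no other node at its depth shares its label. Each leaf is private with probability at least $1-7\theta H=0.99$. So at least half of the leaves are private with probability at least $0.98$.

The word of a private leaf is uniform and independent of all symbols before it. It therefore also occurs at a given earlier starting position with probability $\sigma^{-\lambda}\le n^{-3}$. By a union bound, all these words are new with probability at least $1-1/n$. By (F2), $z(w^-)\ge n/(4\lambda)$ with probability at least $0.97$.

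*The strings are indistinguishable.* Generate labels only when they are needed. A query follows at most one root-to-leaf path, so it uses at most one further sample from each $P_i$. The view of an adaptive $q$-query algorithm is thus a randomized function of $q$ samples from each $P_i$, and it is the same function for both signs. By Lemma 15, the two views have total variation distance $O(Hn^{-1/3})=o(1)$.

Consequently, the valid estimates for $z\le k$ and for $z\ge n/(4\lambda)$ cannot be separated by a threshold. That is, $Ak+\epsilon n\ge n/(4\lambda A)-\epsilon n$. Since $A\epsilon\le1/(16\lambda)$, this gives $k\ge n/(8\lambda A^2)$, which is the claimed bound. ∎

**Proof of Lemma 15.** Let $D=\lceil\log n\rceil$, $x_0=\theta/D^2$, and $x_j=j^2/D^2$ for $j\in[D]$. By Lagrange interpolation, every polynomial $g$ of degree at most $D$ satisfies

$$g(0)=\sum_{j=0}^Dc_j\,g(x_j),\qquad c_j=\prod_{i\ne j}\frac{x_i}{x_i-x_j}.$$

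For $j\ge1$,

$$|c_j|=\frac{\theta}{j^2-\theta}\cdot\frac{2(D!)^2}{(D-j)!\,(D+j)!}\le\frac{4\theta}{j^2}.$$

Thus $\sum_{j\ge1}|c_j|\le7\theta$. Since $\sum_jc_j=1$, we also have $c_0>0$ and $\sum_j|c_j|\le2$.

For each $j$, place $\mathrm{Poisson}(m|c_j|/x_j)$ atoms of mass $x_j$ at independent uniform points of $[0,1]$. Let $\omega^+$ consist of the atoms with $c_j>0$. Let $\omega^-$ consist of the atoms with $c_j<0$, together with $m$ times Lebesgue measure. Let $P^\pm$ be the normalization of $\omega^\pm$, or a fixed point mass if $\omega^\pm=0$.

The expected number of atoms of $\omega^+$ is at most $2mD^2/\theta$, which gives Item 1. The atoms of $\omega^-$ have expected mass at most $7\theta m$, and its total mass is at least $m$. This gives Item 2.

For Item 3, draw $\mathrm{Poisson}(\omega^\pm([0,1]))$ samples from $P^\pm$. For $v\ge1$, let $F_v^\pm$ be the number of values seen exactly $v$ times. Given these counts, the values are independent and uniform and their order is uniformly random, for either sign. By Poisson thinning, for each sign the $F_v^\pm$ are independent Poisson variables. With $g_v(x)=e^{-x}x^{v-1}/v!$,

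$$\mathsf EF_v^+-\mathsf EF_v^-=m\Big(\sum_jc_j\,g_v(x_j)-g_v(0)\Big).$$

The Taylor terms of $g_v$ of degree at most $D$ cancel. The distance between two Poisson laws is at most the difference of their means. So the two sample sequences have distance at most

$$2m\sum_{v\ge1}\ \sum_{i\geq 0:\,v-1+i>D}\frac1{v!\,i!}\ \le\ 2m\sum_{t>D}\frac{2^t}{t!}\ =\ n^{-\omega(1)}.$$

The length of the sequence from $P^-$ dominates $\mathrm{Poisson}(m)$. It is therefore less than $q$ with probability at most $e^{-m/8}\le n^{-1/3}$. The same holds for $P^+$, up to the distance just computed. Keeping only the first $q$ samples proves Item 3. ∎
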